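\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\br}{\bar{\rho}}

\title{Lifting completely reducible subgroups of algebraic groups to characteristic zero}
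\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive algebraic group in characteristic $p>0$, and let $q\ge4$ be a prime power coprime to $p$. We prove that every $G$-completely reducible homomorphism $\SL_2(q)\to G$ lifts to characteristic zero. The prime $p$ may divide the order of the finite group, and may be bad for $G$. For irreducible embeddings of $\PSL_2(q)$ we also determine how a lift can restrict to a Borel subgroup and to a non-split torus. It follows that every unclassified maximal subgroup of a finite group of type $E_7$ or $E_8$ with socle $\PSL_2(q)$ in cross characteristic has a socle which comes from the complex group. As an illustration, we count the classes of subgroups $\PSL_2(41)$ and $\PSL_2(61)$ of $E_8$ in all cross characteristics, and construct Lie primitive subgroups in characteristics $2$, $3$ and $5$.
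\end{abstract}

\maketitle

\section{Introduction}

Much of the interest in subgroups of simple algebraic groups comes from the finite groups of Lie type. By theorems of Borovik \cite{Bor} and Liebeck and Seitz \cite{LS90}, a maximal subgroup of a finite exceptional group arises from a connected subgroup of the algebraic group, or belongs to a short known list, or is almost simple. Connected subgroups are now understood in great detail, and the main difficulty lies with finite simple subgroups.

Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p$. In Serre's terminology, a subgroup is \emph{$G$-completely reducible} ($G$-cr) if each parabolic subgroup containing it has a Levi factor containing it, and \emph{$G$-irreducible} if no proper parabolic subgroup contains it. We apply these terms to homomorphisms via their images. For $G$ of exceptional type, Litterick and Thomas \cite{LT} finished the classification of connected $G$-cr subgroups. Nothing comparable is known for finite subgroups, even for those which are \emph{Lie primitive}, that is, in no proper closed subgroup of positive dimension.

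Most of the open cases concern groups $\PSL_2(q)$ with $p\nmid q$. For $G=E_8$ the recent summary in \cite[Section 8]{BFL} lists
\[ q\in\{7,8,11,13,16,17,19,25,29,31,32,41,49,61\}; \]
see also \cite{Lit}, and \cite{Cra} for $G=E_7$. When $p$ does not divide the order of a finite group, Larsen's $(0,p)$-correspondence \cite[Theorem A.12]{GR98} shows that it has the same embeddings in characteristics $0$ and $p$. Otherwise one can still reduce embeddings modulo $p$ \cite[Section 5]{Ser}, but in general further embeddings appear. These modular cases have therefore been treated one group and one prime at a time, usually by computer.

In the present work we show that for $\SL_2(q)$ no further completely reducible embeddings appear. Call $p$ \emph{special} for $G$ if $p=2$ and the root system of $G$ has a component $B_n$, $C_n$ $(n\ge2)$ or $F_4$, or if $p=3$ and it has a component $G_2$. Consider the following condition on a finite group $\Gamma$ with Sylow $p$-subgroup $P$:
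\begin{equation}
\text{$P$ is generalised quaternion, or $P$ is cyclic and $|N_\Gamma(P):C_\Gamma(P)|\le2$.} \tag{$\ast$}
\end{equation}
This holds for $\SL_2(q)$ whenever $p\nmid q$. Lifts are defined in Section \ref{sec:nota}.

\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group over $K=\overline{\F}_p$. Suppose that either
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\Gamma=\SL_2(q)$, where $q\ge4$ and $p\nmid q$; or
\item $\Gamma$ is a perfect finite group satisfying $(\ast)$, and $p$ is not special for $G$.
\end{enumerate}
Then every $G$-completely reducible homomorphism $\Gamma\to G(K)$ lifts to characteristic zero.
\end{theorem}

\begin{remark}
No hypothesis in (ii) can be dropped. The subgroup $\SL_2(p)<\SL_2(K)$ does not lift for $p=2$, when it is not perfect, or for $p\ge7$, when $(\ast)$ fails. For $p=2$ the group $2{\cdot}\!\Alt_7$ satisfies $(\ast)$ and has an irreducible image in $\Sp_6(K)$, but no non-trivial image in $\Sp_6(\C)$. Theorem \ref{thm:main} also explains why the groups $\PSL_2(q)$ in the tables of \cite{LS99} do not depend on $p$. The one apparent exception, $\PSL_2(37)<E_8$ for $p=2$, lifts to $\SL_2(37)$.
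\end{remark}

Our second theorem describes the lifts. Let $B=U\rtimes D$ be a Borel subgroup of $\PSL_2(q)$, where $|U|=q$, and let $D'$ be a non-split maximal torus.

\begin{theorem}\label{thm:local}
Let $G$ be semisimple, let $q\ge4$ with $p\nmid q$, and let $\br\colon\PSL_2(q)\to G(K)$ be $G$-irreducible. Let $\beta$ and $\delta$ be lifts of the restrictions of $\br$ to $B$ and $D'$. Then $\br$ has a lift whose restrictions are $G(\C)$-conjugate to $\beta$ and $\delta$, respectively, if and only if
\[ \dim C_G(\beta(B))+\dim C_G(\delta(D'))\le\frac{\dim G-\dim C_G(\br(U))}{|D|}. \]
If the adjoint module has no trivial $\PSL_2(q)$-quotient, this holds for all $\beta$ and $\delta$.
\end{theorem}

For exceptional groups we obtain the following. Here $\Aut(G)$ is generated by the inner, graph and field automorphisms. The hypothesis is satisfied by the socle of any almost simple maximal subgroup of the corresponding finite groups which does not normalise a proper non-trivial connected Frobenius-stable subgroup, and so covers the cases which remain open.

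\begin{corollary}\label{cor:exc}
Let $G$ be adjoint of type $E_6$, $E_7$ or $E_8$, and let $H\cong\PSL_2(q)$ be a subgroup of $G(K)$, where $q\ge4$ and $p\nmid q$. Suppose that $N_{\Aut(G)}(H)$ stabilises no proper non-trivial closed connected subgroup. Then $H$ is the reduction of a subgroup $\widetilde H\cong H$ of $G(\C)$, whose centraliser embeds in the finite group $C_G(H)$. If $H$ is Lie primitive then so is $\widetilde H$. Non-conjugate subgroups $H$ give non-conjugate subgroups $\widetilde H$.
\end{corollary}

We illustrate these results in Section \ref{sec:applying}, without machine computation.

\begin{theorem}\label{thm:e8}
For $q$ and $p$ as in Table \ref{tab:e8}, the number of conjugacy classes of Lie primitive subgroups $\PSL_2(q)$ of $E_8(K)$ is as stated there. For $q=41$ and $61$ every such subgroup is Lie primitive.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Lie primitive subgroups $\PSL_2(q)$ of $E_8(K)$.}\label{tab:e8}
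\begin{tabular}{lll}\hline
$q$ & Conditions & Classes\\ \hline
$61$ & $p\ne61$ & $1$\\
$41$ & $p\ne7,41$ & $3$\\
 & $p=7$ & $1$\\
$29$ & $p\ne7,29$ & at least $3$\\
$19$ & $p\ne3,19$ & at least $3$\\ \hline
\end{tabular}
\end{table}

Our concern here is with the primes $p$ dividing $|\PSL_2(q)|$. The counts for $q=61$ and $41$ over $\C$ are due to Cohen, Griess and Lisser \cite{CGL} and Griess and Ryba \cite{GR01}, and we use them. We do not attempt to classify subgroups over $\C$.

For $G=\GL_n$, Theorem \ref{thm:main}(i) can be read off from the decomposition matrices of $\SL_2(q)$ \cite{Bon}. Serre \cite{Ser} used deformation theory to lift particular subgroups $\PSL_2(p)$ from their \emph{defining} characteristic. Our method comes from the theory of Galois representations: a lower bound on the dimension of a deformation ring, together with a finiteness theorem modulo $p$, forces points in characteristic zero. This principle is used by de Jong \cite{dJ} and Khare and Wintenberger \cite{KW}, and the relative form behind Theorem \ref{thm:local} follows B\"ockle and Kisin (see \cite{Kis}). Finiteness is supplied here by a theorem of Martin \cite{Mar}. The use of the projective line to view representations of $\PSL_2(q)$ as rigid local systems is familiar from work of Katz and of Gross \cite{Gro}.

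\section{Notation}\label{sec:nota}

Throughout, $K=\overline{\F}_p$ and $\Lambda$ is its ring of Witt vectors. We identify an algebraic closure of the fraction field of $\Lambda$ with $\C$, and write $\cO\subset\C$ for the integral closure of $\Lambda$. This is a valuation ring with residue field $K$, and we use it to define Brauer characters. A connected reductive group is identified with the split group $G$ over $\Z$ having the same root datum. A \emph{lift} of $\br\colon\Gamma\to G(K)$ is a homomorphism $\rho\colon\Gamma\to G(\cO)$ which reduces to $\br$. Since $G(\cO)\to G(K)$ is onto, the existence of a lift depends only on the conjugacy class of $\br$. The homomorphisms from a finite group $\Gamma$ to $G$ form an affine scheme $\Hom(\Gamma,G)$ of finite type over $\Lambda$.

We write $L(G)$ for the adjoint module over $K$, and $\g$ for that over $\C$. A \emph{subsystem subgroup} is generated by a maximal torus and the root subgroups for a closed symmetric set of roots. Up to conjugacy, such subgroups are defined over $\Z$. For a $\Gamma$-module $M$ we write $M^\Gamma$ for the fixed points, $M_\Gamma$ for the largest trivial quotient, and $h^i(M)=\dim H^i(\Gamma,M)$. The $n$-th cyclotomic polynomial is $\Phi_n$.

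The letter $H$ denotes $\PSL_2(q)$ with $q\ge4$. Its subgroups $D=\langle t\rangle$ and $D'$ are cyclic, of orders $m=(q-1)/\gcd(2,q-1)$ and $(q+1)/\gcd(2,q-1)$. The group $D$ permutes the non-trivial characters of $U$ freely. For an $H$-module $M$ over a field of characteristic not dividing $q$, put
\[ s(M)=(\dim M-\dim M^U)/m. \]
The right-hand side in Theorem \ref{thm:local} is thus $s(L(G))$.

\section{Preliminaries}

\subsection{Reduction and rigidity}

Every finite subgroup of $G(\C)$ is conjugate to a subgroup of $G(\cO)$ \cite[Section 5]{Ser}, and every finite subgroup of the kernel of reduction is a $p$-group.

\begin{lemma}\label{lem:cartan}
Let $G$ be semisimple and let $\rho\colon\Gamma\to G(\cO)$ have $G$-irreducible reduction. If $g\in G(\C)$ and $g\rho(\Gamma)g^{-1}\le G(\cO)$, then $g\in G(\cO)$.
\end{lemma}

\proof The Cartan decomposition gives $g=g_1\lambda(a)g_2$, with $g_i\in G(\cO)$, $\lambda$ a cocharacter and $a$ in the maximal ideal of $\cO$. Work in a faithful integral representation in which $\lambda$ is diagonal. If $y$ and $\lambda(a)y\lambda(a)^{-1}$ are both integral, the entries of $y$ of negative weight reduce to zero, so the reduction of $y$ lies in the parabolic subgroup defined by $\lambda$. This applies to all $y\in g_2\rho(\Gamma)g_2^{-1}$, and so $\lambda$ is trivial. \qed

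\begin{lemma}\label{lem:rigid}
If $G$ is semisimple, $\Gamma$ is finite and $\br\colon\Gamma\to G(K)$ is $G$-irreducible, then $\Hom(\Gamma,G)_K$ has dimension $\dim G$ at $\br$.
\end{lemma}

\proof The closed $G$-orbits in $\Hom(\Gamma,G)_K$ are those of the $G$-cr homomorphisms, and irreducible homomorphisms have finite centraliser \cite[Sections 2, 3]{BMR}. There are finitely many closed orbits \cite[Theorem 1.2]{Mar}. Hence the fibres of the quotient morphism are open. Every orbit in the fibre through $\br$ contains $G\cdot\br$ in its closure. Since $G\cdot\br$ has dimension $\dim G$, it is the whole fibre. \qed

\begin{lemma}\label{lem:point}
Let $R\subset\cO$ be a discrete valuation ring finite over $\Lambda$, let $X$ be an $R$-scheme of finite type, and let $x\in X(K)$. If the local ring of $X$ at $x$ has larger dimension than that of $X_K$, then $x$ is the reduction of a point of $X(\cO)$.
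\end{lemma}

\proof Some irreducible component through $x$ is not contained in $X_K$. Cutting it by successive hypersurfaces gives an integral closed subscheme through $x$ of dimension one, again not contained in $X_K$. As $R$ is complete, its local ring at $x$ is a finite extension of $R$, and so embeds in $\cO$. \qed

\subsection{Fixed vectors on the adjoint module}

In small characteristic an irreducible subgroup need not be separable, as the tables of \cite{LT} suggest. The following lemma controls this.

\begin{lemma}\label{lem:toral}
Let $G$ be simple and adjoint, and let $X\le G(K)$ be $G$-irreducible. Then $L(G)^X\subseteq L(T)$ for some maximal torus $T$. If $X$ is perfect and $L(G)^X\ne0$, then $X$ lies in a proper subsystem subgroup, whose root system is that of the centraliser of an element of order $p$ in $G(\C)$.
\end{lemma}

\proof The stabiliser of a non-zero nilpotent element lies in a proper parabolic subgroup \cite{Kem}. So the restricted subalgebra $L(G)^X$, which is closed under Jordan decomposition, consists of semisimple elements and is therefore abelian. The centraliser in $L(G)$ of a semisimple element $x$ is the Lie algebra of the reductive group $C_G(x)^\circ$, and the first assertion follows by induction on dimension among reductive groups.

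If $L(G)^X\neq0$ it contains an element $x=x^{[p]}\ne0$. Then $x\in Y/pY$, where $Y$ is the cocharacter lattice of $T$. The group $C_G(x)$ is generated by $T$, the root subgroups for the roots vanishing on $x$, and the stabiliser of $x$ in the Weyl group \cite[Section 3]{Ste}. Viewing $x$ as an element of order $p$ in $T(\C)$, we see that $C_G(x)$ has the same root system and component group as the centraliser of this element. That component group embeds in the fundamental group of $G$, so is abelian. Hence $X\le C_G(x)^\circ$, which is proper since $G$ is adjoint. \qed

\subsection{Two Euler characteristics}

\begin{lemma}\label{lem:euler}
If $\Gamma$ satisfies $(\ast)$ and $M$ is a finite-dimensional $K\Gamma$-module, then
\[ h^1(M)-h^2(M)=\dim M^\Gamma-\dim M_\Gamma. \]
\end{lemma}

\proof By \cite{Swa}, condition $(\ast)$ implies that the $p$-primary cohomology of $\Gamma$ has period dividing $4$. So there is an exact sequence of $\Z_p\Gamma$-lattices
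\[ 0\to\Z_p\to P_3\to P_2\to P_1\to P_0\to\Z_p\to0 \]
with the $P_i$ projective. The projective modules $P_0\oplus P_2$ and $P_1\oplus P_3$ have the same character and are therefore isomorphic. Thus the complex $\Hom_\Gamma(P_\bullet,M)$ has Euler characteristic zero. Its cohomology is $H^i(\Gamma,M)$ for $i\le2$. Since the dual map $P_2^*\to P_3^*$ has cokernel $\Z_p$, its cohomology in degree $3$ is $M_\Gamma$. \qed

Now let $H=\PSL_2(q)$ with $p\nmid q$, and let $S=\mathbb{P}^1(\F_{q^2})=H/B\sqcup H/D'$, with permutation character $\pi$. The function $\pi-2$ takes the value $q^2-1$ at the identity, $-1$ at the $q^2-1$ non-trivial unipotent elements, and $0$ elsewhere. As $|H|=q(q+1)m$, its inner product with the ordinary or Brauer character of a module $M$ is $s(M)$. In particular, for any homomorphism $H\to G(\C)$,
\begin{equation}\label{eq:zero}
\dim\g^B+\dim\g^{D'}=s(\g)+2\dim\g^H.
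\end{equation}
Let $I$ be the kernel of the augmentation map $\Z_p[S]\to\Z_p$.

\begin{lemma}\label{lem:sphere}
For every finite-dimensional $KH$-module $M$,
\[ \dim\Hom_H(I,M)-\dim\Ext^1_H(I,M)\ge s(M). \]
If $M_H=0$ then $\Ext^1_H(I,M)=0$.
\end{lemma}

\proof The group $H$ acts freely on the curve $\mathbb{P}^1\setminus S$ over $\overline{\F}_q$. Its compactly supported \'etale cohomology with coefficients in $\Z_p$ is therefore computed by a bounded complex of finitely generated projective $\Z_pH$-modules \cite[Proposition 3.5]{DL}. The non-zero cohomology groups are $H^1_c=\Z_p[S]/\Z_p$ and $H^2_c=\Z_p$. These are torsion-free and $\F_pH$ is self-injective, so we may take the complex to lie in degrees $1$ and $2$. Dualising gives an exact sequence
\[ 0\to\Z_p\to P_2\to P_1\to I\to0 \]
with $P_1$, $P_2$ projective. The virtual module $P_1-P_2$ has character $\pi-2$, so $\dim\Hom_H(P_1,M)-\dim\Hom_H(P_2,M)=s(M)$. Now $\Hom_H(I,M)$ and $\Ext^1_H(I,M)$ are the kernel and cokernel of
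\[ \Hom_H(P_1,M)\to\Hom_H(P_2/\Z_p,M), \]
and the target is a subspace of $\Hom_H(P_2,M)$. This proves the inequality. It also embeds $\Ext^1_H(I,M)$ in the cokernel of $\Hom_H(P_1,M)\to\Hom_H(P_2,M)$, which is $M_H$. \qed

\section{Proof of the main theorem}

We first prove Theorem \ref{thm:main} for primes which are not special. The special primes require Theorem \ref{thm:local}, which we prove next.

\subsection{The general case}\label{sec:general}

\begin{proposition}\label{prop:lift}
Let $G$ be semisimple, let $\Gamma$ satisfy $(\ast)$, and let $\br\colon\Gamma\to G(K)$ be $G$-irreducible with $L(G)_\Gamma=0$. Then $\br$ lifts.
\end{proposition}

\proof The tangent space to $\Hom(\Gamma,G)_K$ at $\br$ is the space of cocycles $Z^1(\Gamma,L(G))$, of dimension $z=\dim G-h^0(L(G))+h^1(L(G))$. As $G$ is smooth, the obstructions to lifting a homomorphism through small extensions of Artin rings lie in $H^2(\Gamma,L(G))$. By the standard argument \cite[Section 1.6]{Maz}, the complete local ring of $\Hom(\Gamma,G)$ at $\br$ is a quotient of $\Lambda[[x_1,\ldots,x_z]]$ by at most $h^2(L(G))$ relations. Lemma \ref{lem:euler} shows that its dimension is at least
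\[ 1+z-h^2(L(G))=1+\dim G-\dim L(G)_\Gamma=1+\dim G. \]
Now apply Lemmas \ref{lem:rigid} and \ref{lem:point}. \qed

We prove Theorem \ref{thm:main} by induction on $\dim G$. In part (i) we allow $\Gamma$ to be any perfect central extension of $\SL_2(q)$ by a $p'$-group. In both parts the groups under consideration then satisfy $(\ast)$, and form a class closed under perfect central extensions by $p'$-groups.

Let $\br$ be $G$-cr. Its image is irreducible in some Levi subgroup \cite[Corollary 3.5]{BMR}, and lies in the derived subgroup since $\Gamma$ is perfect. So we may assume that $G$ is semisimple and $\br$ is $G$-irreducible.

Let $G_{\rm sc}\to G$ be the simply connected cover, with kernel $Z$, and note that $Z(K)$ is a $p'$-group. Let $\widetilde\Gamma$ be the derived subgroup of the pullback of $\Gamma$ to $G_{\rm sc}(K)$. Suppose that $\widetilde\Gamma\to G_{\rm sc}(K)$ has a lift $\rho$. If $a\in\widetilde\Gamma$ maps to $1\in\Gamma$, then $\rho(a)$ is a $p'$-element with the same reduction as some $p'$-element of $Z(\cO)$. These two commute, so they are equal. Thus $\rho$ induces a lift of $\br$. Treating the simple factors separately, we may now assume that $G$ is simple and simply connected.

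If $\br(\Gamma)$ lies in a proper subsystem subgroup, then it is irreducible in that subgroup \cite[Corollary 2.7]{BMR}, and $\br$ lifts by induction. Note here that a prime which is not special for $G$ is not special for any subsystem subgroup. By Proposition \ref{prop:lift}, we are left with the case that
\begin{equation}\label{eq:left}
\text{$L(G)_\Gamma\ne0$, and $\br(\Gamma)$ lies in no proper subsystem subgroup.}
\end{equation}

If $p$ is not special then $L(G)^*\cong L(G_{\rm ad})$, where $G_{\rm ad}$ is the adjoint group. So $\Gamma$ fixes a non-zero vector of $L(G_{\rm ad})$, and Lemma \ref{lem:toral} contradicts \eqref{eq:left}. This proves part (ii), and leaves only the special primes in part (i).

\subsection{Lifts with prescribed restrictions}

We now prove Theorem \ref{thm:local}. If $\rho$ is a lift of $\br$ then its centraliser is finite, by upper semicontinuity of fibre dimension. Also $s(\g)=s(L(G))$, as $p\nmid|U|$. So \eqref{eq:zero} shows that the stated condition is necessary.

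For the converse, put $\mathcal X=\Hom(H,G)\times G\times G$ and $\mathcal Y=\Hom(B,G)\times\Hom(D',G)$, and consider
\[ F\colon\mathcal X\to\mathcal Y,\qquad(\rho,g_1,g_2)\mapsto\bigl(g_1(\rho|_B)g_1^{-1},\ g_2(\rho|_{D'})g_2^{-1}\bigr) \]
near $x=(\br,1,1)$. Let $N^\bullet$ be the complex of relative cochains with coefficients in $L(G)$, so that
\[ N^i=C^i(H)\oplus C^{i-1}(B)\oplus C^{i-1}(D'). \]
By Shapiro's lemma, $H^i(N^\bullet)=\Ext^{i-1}_H(I,L(G))$. The tangent space at $x$ to the fibre of $F$ is $Z^1(N^\bullet)$. Since $N^0=L(G)$ injects into $N^1$, this has dimension $d=\dim G+\dim\Hom_H(I,L(G))$.

Let $A'\to A$ be a surjection of Artin local $\Lambda$-algebras with kernel $K$. Suppose given an $A$-point of $\mathcal X$ centred at $x$, and an $A'$-point of $\mathcal Y$ extending its image. Extend $\rho$ to a map of sets $H\to G(A')$, and extend $g_1$, $g_2$ arbitrarily. The failure of this map to be a homomorphism, and to have the two prescribed restrictions, is a cocycle in $N^2$. Varying the choices changes it by an arbitrary coboundary. So $H^2(N^\bullet)$ is an obstruction space for $F$. As in \cite{Maz,Kis}, it follows that the complete local ring of $\mathcal X$ at $x$ is obtained from that of $\mathcal Y$ at $F(x)$ by adjoining $d$ power series variables and imposing at most $e=\dim\Ext^1_H(I,L(G))$ relations. By Lemma \ref{lem:sphere}, $d-e\ge\dim G+s(L(G))$.

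Extend scalars to a ring $R$ as in Lemma \ref{lem:point} over which $\beta$ and $\delta$ are defined. Let $\mathcal Z\subseteq\mathcal Y$ be the closure of the $G\times G$-orbit of $(\beta,\delta)$ in the generic fibre. It is integral and contains $F(x)$, where its local ring has dimension $1+2\dim G-c$, with $c$ the left-hand side of the inequality in Theorem \ref{thm:local}. If $c\le s(L(G))$, the local ring of $F^{-1}(\mathcal Z)$ at $x$ thus has dimension at least
\[ 1+2\dim G-c+d-e\ge1+3\dim G. \]
But $\mathcal X_K$ has dimension $3\dim G$ at $x$, by Lemma \ref{lem:rigid}. So Lemma \ref{lem:point} gives an $\cO$-point of $F^{-1}(\mathcal Z)$ reducing to $x$. Orbits of homomorphisms from finite groups are closed in characteristic zero, so the first coordinate of this point is the required lift.

Finally, if $L(G)_H=0$ then $e=0$ by Lemma \ref{lem:sphere}. Hence $F$ is smooth at $x$, and every pair $(\beta,\delta)$ is the image of an $\cO$-point reducing to $x$. \qed

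\subsection{Special primes}\label{sec:special}

We return to Theorem \ref{thm:main}(i), with $G$ simple and simply connected and $\br$ irreducible.

\emph{Types $B_n$ and $C_n$, $p=2$.} In both cases $G(K)\cong\Sp(V)$ with $\dim V=2n$, and parabolic subgroups correspond. So $V$ is an orthogonal sum of pairwise non-isomorphic, non-trivial, self-dual irreducible $\Gamma$-modules \cite[Proposition 3.1]{LT}. In particular $\br$ factors through $H$. Any homomorphism $\SL_2(q)\to\Sp(V)$ with these composition factors stabilises no non-zero totally isotropic subspace, and is conjugate to $\br$. It therefore suffices to find a symplectic complex module for $\SL_2(q)$ with the Brauer character of $V$, and an orthogonal one with that of $V+1$. The latter gives a homomorphism to $\Spin_{2n+1}(\C)$, as the Schur multiplier of $\SL_2(q)$ has odd order.

We use the ordinary and $2$-modular characters of $\SL_2(q)$ \cite{Bon}; a real irreducible character is symplectic if it is faithful, and orthogonal otherwise. A summand of dimension $q\pm1$ is the reduction of the orthogonal character attached to a torus character $\theta\ne1$ of odd order. It is also the reduction of the symplectic character attached to $\theta\varepsilon$, where $\varepsilon$ has $2$-power order and $\varepsilon(-1)=-1$. The only other possible summands are two modules $V_1$, $V_2$ of dimension $(q-1)/2$, for $q\equiv1\pmod4$. Each $V_i$ is the reduction of a symplectic character. Each of $1$, $1+V_i$ and $1+V_1+V_2$ is the reduction of an orthogonal character, of degree $1$, $(q+1)/2$ and $q$ respectively. Taking sums gives both modules.

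\emph{Types $G_2$, $p=3$, and $F_4$, $p=2$.} We may assume \eqref{eq:left}. Then $\br(\Gamma)$ centralises no non-trivial semisimple element, and $L(G)^\Gamma=0$ by Lemma \ref{lem:toral}. Let $\tau$ be the exceptional isogeny of $G$. The short root ideal of $L(G)$ is a self-dual module, and the quotient is its twist by $\tau$. Since $L(G)_\Gamma\ne0$, it follows that $\tau\br(\Gamma)$ fixes a non-zero vector of $L(G)$. By Lemma \ref{lem:toral} and irreducibility, $\tau\br(\Gamma)$ lies in $A_2$ if $G=G_2$, and in $B_4$ or $A_1C_3$ if $G=F_4$.

Let $G=G_2$. Then $\Gamma$ has an irreducible module of dimension $3$, so $q\in\{4,5,7\}$. For $q=4,5$ this module is self-dual, so $\tau\br(\Gamma)$ centralises an involution in $N_G(A_2)=A_2.2$, a contradiction. So $q=7$.

Let $G=F_4$. The isogeny $\tau$ interchanges the classes of subgroups $B_4$ and $C_4$, interchanges those of $B_1B_3<B_4$ and $A_1C_3<C_4$, and preserves that of $B_2B_2<B_4$. As $B_4$ and $A_1C_3$ are subsystem subgroups, \eqref{eq:left} shows that $\tau\br(\Gamma)$ lies in $B_4$ and is irreducible on its natural $8$-dimensional symplectic module. So $q\in\{7,9,17\}$. For $q=7,9$ this is the adjoint module of an overgroup $\PGL_3(K)<D_4$. That subgroup is centralised by a triality element of order $3$ in $N_G(D_4)$, again a contradiction. So $q=17$.

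In the two remaining cases $\br$ factors through $H$, and we apply Theorem \ref{thm:local}. A generator $u$ of $\br(U)$ lies in a maximal torus $T$, and some element $w$ of the Weyl group induces an automorphism of $\langle u\rangle$ of order $m=3$, respectively $8$. So $w$ has characteristic polynomial $\Phi_m$, which is irreducible. The roots trivial on $u$ form a $w$-stable subsystem which does not have maximal rank, so there are none. Hence $C_G(u)=T$, and $s(L(G))=4$, respectively $6$. We may take $w$ to be the image of $\br(t)$. All representatives of $w$ in $N_G(T)(\C)$ are conjugate, and have order $m$ since $w$ is regular and $G$ is adjoint \cite[Section 9]{Spr}. Lifting $u$ to an element of order $q$ in $T(\cO)$, and $\br(t)$ to $N_G(T)(\cO)$, therefore gives a lift $\beta$ of $\br|_B$ with finite centraliser.

The group $D'$ has order $4$, respectively $9$, which is prime to $p$. So $\br|_{D'}$ has a lift $\delta$, and its centraliser has the same dimension as that of $\tau\br(D')$. For $G_2$, a generator has eigenvalues $1,i,-i$ in $A_2$, so this dimension is $4$. For $F_4$, a generator has eigenvalues $\zeta^{\pm1},\ldots,\zeta^{\pm4}$ on the $8$-dimensional module, with $\zeta$ of order $9$. It is regular in $B_4$, and $\pm1\pm2\pm3\pm4\equiv0\pmod9$ has two solutions, so the dimension is $6$. In both cases Theorem \ref{thm:local} gives a lift. This completes the proof of Theorem \ref{thm:main}. \qed

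\section{Applying the main theorem}\label{sec:applying}

\subsection{Centralisers and primitivity}

We prove Corollary \ref{cor:exc}. Write $N=N_{\Aut(G)}(H)$. If $H$ is not $G$-cr, then $N$ stabilises a proper parabolic subgroup, by the Centre Theorem for convex subcomplexes of thick spherical buildings \cite{RC} applied to the fixed points of $H$. So $H$ is $G$-cr. As $C_G(H)^\circ$ is $N$-stable, it is trivial and $H$ is $G$-irreducible. If $L(G)^H\ne0$, then its connected centraliser is proper, $N$-stable, and contains a maximal torus by Lemma \ref{lem:toral}. So $L(G)^H=0$.

Theorem \ref{thm:main} gives a lift $\rho$ of $\SL_2(q)\to H<G(K)$. By Lemma \ref{lem:cartan}, its centraliser $C$ in $G(\C)$ lies in $G(\cO)$. A non-trivial element of $C$ which reduces to $1$ would have a non-zero leading term in $L(G)^H$. So $C$ embeds in $C_G(H)$. In particular $\rho(-1)=1$, and the image $\widetilde H$ is isomorphic to $H$.

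If $\widetilde H$ lies in a closed subgroup $M$ of $G(\C)$, the special fibre of the closure of $M$ over $\cO$ is a subgroup of the same dimension containing $H$. So if $H$ is Lie primitive then so is $\widetilde H$. The last assertion follows from Lemma \ref{lem:cartan}. \qed

\subsection{Subgroups of $E_8$}

We now prove Theorem \ref{thm:e8}. Let $G=E_8$ and $q\in\{19,29,41,61\}$, with $U=\langle u\rangle$.

\begin{lemma}\label{lem:over}
Over $\C$, or over $K$ with $p\ne q$, suppose that $H$ lies in a proper closed subgroup $M$ of $G$ of positive dimension. Then $q\in\{19,29\}$, and $H$ has an embedding with the same (Brauer) character on the adjoint module into $E_7$, or into $A_8$ with $q=19$, or into $D_8$ with $q=29$. If $M$ is parabolic, we may take an $E_7$-cr embedding into $E_7$.
\end{lemma}

\proof We may take $M$ maximal, and use the list of maximal subgroups of positive dimension \cite{LS04,CST}. Since $q\nmid|M:M^\circ|$, we have $H\le M^\circ$. If $M$ is parabolic, replace it by a Levi factor of a minimal parabolic subgroup containing $H$, and $H$ by its image there. If $H$ projects non-trivially to a simple factor of $M^\circ$, then an element of the Weyl group of that factor induces an automorphism of order $m$ on $\langle u\rangle$. Its characteristic polynomial is then divisible by $\Phi_m$. Among the factors which occur, this allows only $E_6<E_7$, $E_7$ and $A_8$ for $m=9$, only $E_7$ and $D_8$ for $m=14$, and none for $m=20,30$. \qed

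\emph{The cases $q=61$ and $41$.} Here every subgroup $H$ of $G(K)$ is Lie primitive, by Lemma \ref{lem:over}. By Lemma \ref{lem:cartan} and Corollary \ref{cor:exc}, reduction gives a surjection from the classes of such subgroups over $\C$ to those over $K$. Over $\C$ there is one class for $q=61$ \cite{CGL}, and there are three for $q=41$ \cite{GR01}. This settles $q=61$.

Let $q=41$, and take $H<G(\C)$ with character $\chi$ on $\g$. As in Section \ref{sec:special}, $C_G(u)$ is a maximal torus on which $t$ has characteristic polynomial $\Phi_{20}$. So $\chi$ is a sum of four principal series characters of degree $42$ and two cuspidal characters of degree $40$. On $D'\setminus\{1\}$ we thus have $\chi=-(\theta_1+\bar\theta_1+\theta_2+\bar\theta_2)$, for non-trivial characters $\theta_i$ of $D'$, which has order $21$. If both had order $3$, an element of order $3$ would have trace $2$, whereas the possible traces in $E_8(\C)$ are $-4$, $5$, $14$ and $77$. So the value of $\chi$ at an element of order $7$ has three distinct Galois conjugates.

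Automorphisms of $H$ preserve each class of elements of order $7$. Hence the three classes of subgroups over $\C$ are Galois conjugate, and for $p\ne7$ their reductions are distinguished by their Brauer characters. For $p=7$, the automorphisms of $\cO$ over $\Lambda$ act transitively on the primitive $7$th roots of unity and trivially on $K$. So all three classes have the same reduction.

\medskip

For $q=29$ and $19$ we start from a homomorphism $\rho_0$ into a subsystem subgroup of $G(\C)$, and modify it using Theorem \ref{thm:local} at the auxiliary prime $7$, respectively $3$. For any embedding of $H$ in $G(\C)$, the group $C_G(u)$ is a Levi subgroup, and the characteristic polynomial of $t$ on its centre is divisible by $\Phi_m$, of degree $6$. So it has at most $6$ roots. Their number is congruent to $240$ modulo $m$, so $C_G(u)=A_1T_7$ for $q=29$, and $C_G(u)=A_2T_6$ for $q=19$, where $T_i$ is a torus of rank $i$. Note also that a non-trivial element of $D$ has the same trace on $\g$ as on $\g^U$.

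\emph{The construction for $q=29$.} An irreducible character of degree $15$ embeds $H$ in $\SO_{15}(\C)$. Involutions have an $8$-dimensional $(-1)$-eigenspace, so we obtain $\rho_0\colon H\to\Spin_{15}(\C)<D_8$. The element $u$ is regular in $D_8$, and $t$ has characteristic polynomial $(X^7+1)(X+1)$ on the maximal torus of $D_8$ containing it. So $t$ acts on the factor $A_1$ of $C_G(u)$ as an involution, and both $B$ and $U\langle t^7\rangle$ have a $1$-dimensional fixed space on $\g$.

Take $\cO$ to have residue characteristic $7$, and conjugate $\rho_0$ into $G(\cO)$. Subgroups of $E_7$ centralise an $A_1$, and $U\langle t^7\rangle$ has order prime to $7$. So Lemma \ref{lem:over} shows that the reduction $\br_0$ is $G$-irreducible. The connected centraliser of $\rho_0(U\langle t^7\rangle)$ over $\cO$ is a torus of rank $1$, which commutes with $\rho_0(t)$. Any element $z$ of order $7$ in this torus reduces to $1$. Thus $\beta(u)=\rho_0(u)$, $\beta(t)=\rho_0(t)z$ defines a lift of $\br_0|_B$, again with $1$-dimensional centraliser. By Theorem \ref{thm:local} with $\delta=\rho_0|_{D'}$, a conjugate of $\beta$ extends to $\rho\colon H\to G(\C)$. Under $\rho$, the element $x=t^2$ has trace $1+\zeta+\zeta^{-1}$ on $\g$, with $\zeta$ of order $7$, and $\dim\g^{U\langle x\rangle}=2$.

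\emph{The construction for $q=19$.} An irreducible character of degree $9$ gives $\rho_0\colon H\to A_8$. Now $u$ is regular in $A_8$, and $t$ has characteristic polynomial $\Phi_9\Phi_3$ on the maximal torus containing it. So $t$ acts on the factor $A_2$ of $C_G(u)$ as a Coxeter element, and $\dim\g^B=2$. By Lemma \ref{lem:over}, $\rho_0$ is $G$-irreducible. As $s(\g)=26$, equation \eqref{eq:zero} gives $\dim\g^{D'}=24$.

Take $\cO$ to have residue characteristic $3$. We claim that $\br_0$ is $G$-irreducible. If not, Lemma \ref{lem:over} and Theorem \ref{thm:main} give a homomorphism from $H$ to $E_7(\C)<G(\C)$ which again has $\dim\g^{D'}=24$. It has $\dim\g^H\ge3$, so \eqref{eq:zero} gives $\dim\g^B\ge8$. Therefore $B$ centralises the factor $A_2$ of $C_G(u)$, and $\dim\g^H=3$. It follows that on the $56$-dimensional $E_7$-module, $H$ has no non-zero fixed vector, while $U$ and $B$ have the same $2$-dimensional fixed space. This module is then a sum of two Steinberg modules and an $18$-dimensional module with no $U$-fixed vector. So the trace of an involution on it has absolute value at most $4$. But involutions of $E_7(\C)$ have trace $\pm8$ or $-56$, which proves the claim.

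Now $\br_0(t)$ normalises $A_2T_6$ and has order $9$. So $\br_0(t)=t_1t_2\in E_6A_2$, where $t_1\in N_{E_6}(T_6)$ has characteristic polynomial $\Phi_9$ on $T_6$, and $t_2\in A_2$ is unipotent. Lift $t_1$ to $N_{E_6}(T_6)(\cO)$. This lift has order $9$, because its Weyl group element has odd order and no eigenvalue $1$. Lift $t_2$ to a triangular matrix with diagonal $(\zeta,1,\zeta^{-1})$, with $\zeta$ of order $9$, and lift $\br_0(u)$ to an element of order $19$ in $T_6(\cO)$. This defines a lift $\beta$ of $\br_0|_B$ with $2$-dimensional centraliser. As before, Theorem \ref{thm:local} extends a conjugate of $\beta$ to $\rho\colon H\to G(\C)$. Under $\rho$, the element $x=t$ has trace $(1+\zeta+\zeta^{-1})^2-1$ on $\g$, and $\dim\g^{U\langle x\rangle}=2$.

\emph{Conclusion.} In both cases the trace of $x$ has three distinct Galois conjugates, and automorphisms of $H$ preserve the class of $x$. Let $p$ be as in Table \ref{tab:e8}, so that $p\nmid|U\langle x\rangle|$. Reducing the Galois conjugates of $\rho$ modulo $p$ gives three non-conjugate subgroups $H$ of $G(K)$.

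Suppose that one of them is not Lie primitive, and apply Lemma \ref{lem:over}. The subgroup $E_7$ is excluded, since $U\langle x\rangle$ has a fixed space of dimension $2<3$. For $A_8$ and $D_8$, the composition factors of $\SL_2(q)$ on the natural module are reductions of ordinary irreducible characters, of degree $9$, respectively $1$, $14$ or $15$. All of these are rational on $\langle x\rangle$. So $x$ is conjugate to every generator of $\langle x\rangle$, and its Brauer character value on $L(G)$ is rational. This contradiction completes the proof of Theorem \ref{thm:e8}. \qed

\end{document}
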